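\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sB}{\mathsf B}
\newcommand{\Hp}{H^1_{\mathrm{par}}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}

\title[Superintegrability on all symplectic leaves]{Superintegrability on All Symplectic Leaves of Moduli Spaces of Flat Connections}
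\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that class functions of holonomies along disjoint simple closed curves form a superintegrable system on every symplectic leaf of the moduli space of flat $G$-connections, for any connected complex reductive group and any compact oriented surface. Its general invariant manifolds are algebraic tori. For simple simply connected groups we prove that the algebras of Hamiltonians and of first integrals are the full Poisson centralizers of each other, for all values of the Casimir functions. This settles two conjectures of Arthamonov and Reshetikhin.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a compact connected oriented surface with $b\geq0$ boundary components, and let $G$ be a connected complex reductive group of rank $r$. Class functions of the holonomies along disjoint simple closed curves $C=C_1\sqcup\dots\sqcup C_k$ Poisson commute on the moduli space $\cM_\Sigma$ of flat $G$-connections \cite{Gol86}. We show that they form a superintegrable system on each symplectic leaf, with no genericity assumption.

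Arthamonov and Reshetikhin \cite{AR} attach to $C$ the chain of Poisson algebras
\begin{equation}\label{eq:chain}
Z_{\partial\Sigma}\subset B_C\subset J_{\Sigma\backslash C}\subset\cO[\cM_\Sigma].
\end{equation}
The first two are generated by class functions of the holonomies along $\partial\Sigma$ and along $C\sqcup\partial\Sigma$. The third consists of the functions pulled back from the moduli space of the surface cut along $C$. Their main theorem says that \eqref{eq:chain} is an affine superintegrable system when $G$ is simple and $b>0$. This describes the general fibers of
\[
p:\cM_\Sigma\to\Spec Z_{\partial\Sigma}.
\]
It does not cover special boundary classes, such as those of the Ruijsenaars--Schneider model, or leaves consisting of reducible connections. Two stronger statements are proposed in \cite{AR}. The first (\S3.5) is superintegrability on every irreducible component of every fiber of $p$. The second (the remark closing \S3.4) is that $Z_{\partial\Sigma}$ is the whole Poisson center and $J_{\Sigma\backslash C}$ is the whole centralizer of $B_C$.

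Systems with rank one classes were studied by Chalykh and Fairon \cite{CF}. For compact groups, Feh\'er and Fairon \cite{FF} treat many systems of the form \eqref{eq:chain} on all leaves of a dense open subset, and construct action variables there. Ma and Zhang \cite{MZ} treat all orbit types over a dense set of spectra for the related spin Calogero--Moser system of $SU(n)$.

Our first result covers every irreducible closed Poisson subvariety $X\subset\cM_\Sigma$. Examples are the components of the fibers of $p$ and the closures of all symplectic leaves. Denote by $Z_X\subset B_X\subset J_X$ the images in $\cO[X]$ of the subalgebras \eqref{eq:chain}, and put $d=\dim B_X-\dim Z_X$.

\begin{theorem}\label{th:A}
For all $G$, $\Sigma$, $C$ and $X$ as above:
\begin{enumerate}[(a)]
\item $Z_X\subset B_X\subset J_X\subset\cO[X]$ is an affine superintegrable system.
\item The Hamilton flows of $B_X$ preserve a dense open subset $X^\circ\subset X$ on which their orbits are the connected components of the level sets of $J_X$. For a general level set each component is isomorphic, as a variety, to $(\CC^\times)^d$, and the flows act on it by translations.
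\end{enumerate}
\end{theorem}

We also compute $d$ and identify the action variables on each leaf (Proposition \ref{pr:rank}). The second result replaces the count of dimensions by an equality of algebras.

\begin{theorem}\label{th:B}
Let $G$ be simple and simply connected, and let $\chi(\Sigma)<0$. Suppose that the $k\geq0$ curves $C_i$ are noncontractible, pairwise nonhomotopic and not homotopic to boundary components.
\begin{enumerate}[(a)]
\item $B_C$ is a polynomial ring in $(k+b)r$ variables, and $\cO[\cM_\Sigma]$ is faithfully flat over it. Every fiber of $p$ is reduced and irreducible, and has $d=kr$.
\item If $X$ is $\cM_\Sigma$ or any fiber of $p$, then $B_X$ and $J_X$ are the Poisson centralizers of each other in $\cO[X]$. In particular, the Poisson center of $\cO[X]$ is $Z_X$.
\end{enumerate}
\end{theorem}

The restrictions in (b) are needed. For $b>0$ the statement about the center fails for every simple group which is not simply connected, and Corollary \ref{co:isog} gives the correct centralizers for these groups. On smaller Poisson subvarieties both equalities can fail.

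Special cases of Theorem \ref{th:B} and related statements are known. For irreducibility see \cite{Li} (closed surfaces), \cite{Wh} ($SL_2$) and \cite{Sh} ($GL_n$). The center of the Kauffman bracket skein algebra is computed in \cite{PS}. Losev \cite{Lo} studies analogous questions about the fibers of Lie algebra valued moment maps.

The paper is organized as follows. Section 1 gives a criterion for superintegrability, and Section 2 describes the general point of a Poisson subvariety of $\cM_\Sigma$. Section 3 proves Theorem \ref{th:A}(a). Its main step is an isotropy statement, which deals with connections that are not completely reducible on the cut surface. Section 4 treats the flows, and Section 5 proves Theorem \ref{th:B}. Section 6 contains examples. In the conclusion we deduce a quantum version of Theorem \ref{th:B}(b).

\section{Superintegrable Systems}

\subsection{Affine systems}
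Let $X$ be an irreducible affine Poisson variety. Consider finitely generated Poisson subalgebras
\begin{equation}\label{eq:abstract}
Z\subset B\subset J\subset\cO[X],\qquad \{Z,\cO[X]\}=0=\{B,J\}.
\end{equation}
We write $\dim$ for Krull dimension and $\rk$ for the generic rank of a Poisson bracket.

\begin{definition}[\cite{AR}]
The chain \eqref{eq:abstract} is an affine superintegrable system if
\[
\dim B+\dim J-2\dim Z=\rk\cO[X]=\dim X-\dim Z.
\]
\end{definition}

When $Z=\CC$, this is superintegrability in the sense of Nekhoroshev \cite{Nek} on a dense open symplectic subset of $X$.

\subsection{A criterion}
Let $\Pi$ be the Poisson tensor and $p_1:X\to\Spec J$ the natural map. Write $dZ\subset dB\subset dJ\subset T^*_xX$ for the spans of differentials. Let $X^\circ$ be the dense open set of smooth points at which the dimensions of these three spaces, and the ranks of $\Pi$ and $\Pi|_{dJ}$, are maximal.

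\begin{lemma}\label{le:criterion}
Assume that
\begin{enumerate}[(i)]
\item $\rk\cO[X]=\dim X-\dim Z$ and $\rk J=\dim J-\dim B$;
\item at some $x\in X^\circ$ we have $\{f,h\}(x)=0$ whenever the Hamiltonian vectors of $f$ and $h$ at $x$ lie in $\ker dp_1$.
\end{enumerate}
Then \eqref{eq:abstract} is an affine superintegrable system. At every point of $X^\circ$ the spaces $dB$ and $dJ$ are $\Pi$-orthogonal complements of each other, and $\ker dp_1$ is spanned by the Hamiltonian vectors of $B$.
\end{lemma}

\begin{proof}
By (i), on $X^\circ$ the radical of $\Pi$ is $dZ$, and $dJ\cap dJ^\perp=dB$. By (ii), at $x$ we have $dJ^\perp\subset dJ^{\perp\perp}=dJ$. Hence $dJ^\perp=dB$ at $x$, which gives $\dim B+\dim J=\dim X+\dim Z$. Since $dB\subset dJ^\perp$ everywhere, the other claims follow by comparing dimensions.
\end{proof}

\section{Moduli Spaces of Flat Connections}

\subsection{The Poisson structure}
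Let $\langle\,,\rangle$ be the trace form on $\fg$ of a faithful representation of $G$. Fix a maximal torus $T$, write $G_a$ for the centralizer of $a$, and let
\[
\kappa:G\to\fc=G\git G
\]
be the adjoint quotient. Each fiber of $\kappa$ is a finite union of conjugacy classes.

Put $R_\Sigma=\Hom(\pi_1\Sigma,G)$ and $\cM_\Sigma=R_\Sigma\git G$. For a disconnected surface we take products over the components, with one copy of $G$ acting for each component. If $\Sigma$ is closed, we give $\cM_\Sigma$ the reduced structure. It is then a closed Poisson subvariety of the moduli space of $\Sigma$ with a small disc removed, and removing the disc does not change $Z_X$, $B_X$ or $J_X$. We therefore assume in Sections 2--4 that every component of every surface has boundary, so that $R_\Sigma$ is smooth. In the present section $\Sigma$ may be disconnected.

For $\rho\in R_\Sigma$, cohomology is taken with coefficients in the adjoint local system $\fg_\rho$. A tangent vector $v$ at $\rho$ is a cocycle $v(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}$, and the normal space to the orbit of $\rho$ is $H^1(\Sigma)$. By Poincar\'e duality the space
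\[
\Hp(\Sigma)=\ker\big(H^1(\Sigma)\to H^1(\partial\Sigma)\big)
\]
has a symplectic form $\omega_\Sigma(u,v)=\int_\Sigma\langle u\wedge v\rangle$. Here $u$ is represented by a closed form whose pullback to $\partial\Sigma$ vanishes.

For $f\in\cO[\cM_\Sigma]$ define $\eta_f\in\Hp(\Sigma)$ by $\omega_\Sigma(\eta_f,v)=df(v)$. Up to a constant factor, which plays no role, the Atiyah--Bott--Goldman bracket is
\begin{equation}\label{eq:bracket}
\{f,h\}(\rho)=dh(\eta_f)=\omega_\Sigma(\eta_h,\eta_f),
\end{equation}
see \cite{Gol86,GHJW}. This formula holds at every $\rho$. Indeed, graph functions span $\cO[\cM_\Sigma]$, the differential of a graph function is a twisted $1$-cycle carried by the graph, and the bracket of \cite{AMR,AR} is the intersection number of these cycles.

\subsection{General points of a Poisson subvariety}

\begin{lemma}\label{le:closed}
Let $\rho$ have a closed orbit and stabilizer $H$. Then $H^1(\Sigma)^H$ maps injectively to $T_{[\rho]}\cM_\Sigma$, and the classes $\eta_f$ fill $\Hp(\Sigma)^H$.
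\end{lemma}

\begin{proof}
Let $I$ be the ideal of the orbit. By reductivity, the invariants of $I$ surject onto the invariants of $I/I^2$. The latter are the invariant sections of the conormal bundle, that is, $(H^1(\Sigma)^*)^H$. So every $H$-invariant covector is the differential of an invariant function. Since $H$ is reductive, both claims follow.
\end{proof}

Let $X\subset\cM_\Sigma$ be an irreducible closed Poisson subvariety. A \emph{lift} of $X$ is a smooth irreducible variety $U$ with a morphism to $R_\Sigma$ such that:
\begin{itemize}
\item $U\to X$ is \'etale;
\item the representations in $U$ have closed orbits and the same stabilizer $H$;
\item $\dim G_{\rho(\gamma)}$ is constant on $U$ for each component $\gamma$ of $C\sqcup\partial\Sigma$.
\end{itemize}
Lifts exist. By \cite{Lu}, a dense open subset of $X$ lies in a single orbit type stratum, and so it is covered by the constructible set of representations with closed orbit and a fixed stabilizer $H$. Choose in this set a subvariety which is dominant and generically finite over $X$, and shrink it.

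For $\rho\in U$ over $x\in X$, Lemma \ref{le:closed} gives
\begin{equation}\label{eq:tangent}
\Hp(\Sigma)^H\subset T_xX=T_\rho U\subset H^1(\Sigma)^H .
\end{equation}
The space on the left is the space of Hamiltonian vectors at $x$. They are tangent to $X$ because $X$ is Poisson.

We will use the following observation.
\begin{itemize}
\item[$(*)$] Let $\gamma$ be a component of $C\sqcup\partial\Sigma$. If $\kappa(\rho(\gamma))$ is constant on a smooth connected subvariety $F\subset U$, then so is the conjugacy class of $\rho(\gamma)$. Hence vectors tangent to $F$ restrict to zero in $H^1(\gamma)$.
\end{itemize}
Indeed, a fiber of $\kappa$ contains finitely many classes of a given dimension, and each of them is closed in their union.

The next statement is a form of the familiar description of symplectic leaves by orbit types, cf.\ \cite{SL,GHJW}.

\begin{proposition}\label{pr:corank}
We have $\rk\cO[X]=\dim X-\dim Z_X$.
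\end{proposition}

\begin{proof}
Shrink $U$ so that $U\to\Spec Z_X$ is smooth. A vector annihilating $Z_X$ is tangent to a fiber of this map. By $(*)$ it lies in $\Hp(\Sigma)^H$, so it is Hamiltonian. Conversely, Hamiltonian vectors annihilate $Z_X$.
\end{proof}

\section{Superintegrability on Poisson Subvarieties}

Let $S$ be the compact surface obtained by cutting $\Sigma$ along $C$. Restriction of connections is a Poisson map $\cM_\Sigma\to\cM_S$, and $J_{\Sigma\backslash C}$ is the image of $\cO[\cM_S]$. These functions see only the semisimplification of $\rho|_S$. On special leaves $\rho|_S$ can fail to be completely reducible even at the general point, see Section \ref{ss:sp}. We show that the families of connections which they do not separate are isotropic.

\subsection{Isotropic families}
The next proposition combines two ideas known for Lie algebra valued moment maps. One is the use of the Hilbert--Mumford theorem to prove isotropy of null fibers, as in \cite[Proposition 5]{TZ}. The other is the isotropy of the intersection of an adjoint orbit with a Borel subalgebra \cite[\S3.3]{CG}.

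\begin{proposition}\label{pr:isotropy}
Let $F$ be a smooth irreducible variety and $\sigma:F\to R_S$ a morphism. Suppose that $F\to\cM_S$ is constant, and that each boundary holonomy stays in one conjugacy class. Then at some point of $F$ the image of the tangent space in $\Hp(S)$ is isotropic.
\end{proposition}

\begin{proof}
We may replace $F$ by any irreducible variety with a smooth morphism to $F$, and we may conjugate $\sigma$ by elements depending regularly on the point. We will show that after such changes isotropy holds at all points. The components of $S$ can then be treated one after another, so assume that $S$ is connected.

\emph{Step 1: reduction to a parabolic subgroup.} Let $\sigma_0$ lie in the closed orbit over the given point of $\cM_S$. By the Hilbert--Mumford theorem \cite[Theorem 1.4]{Ke}, each representation in the family has a conjugate which tends to $\sigma_0$ under some cocharacter $\lambda$. This cocharacter fixes $\sigma_0$, so it may be taken in a fixed maximal torus of the stabilizer of $\sigma_0$.

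There are countably many such $\lambda$, and each works on a constructible subset of $F$. Hence one of them works on a dense open subset. After a base change and a conjugation we have
\[
\sigma(\gamma)\in N_\lambda\,\sigma_0(\gamma)\qquad\text{for all }\gamma\in\pi_1S,
\]
where $N_\lambda$ is the unipotent radical of the parabolic subgroup $P_\lambda$ defined by $\lambda$. The cocycles $u,v$ of any two tangent vectors now take values in $\fn_\lambda$.

\emph{Step 2: reduction to the boundary.} For each boundary loop $\gamma$ choose $\xi_\gamma\in\fg$ with $u(\gamma)=(1-\Ad_{\sigma(\gamma)})\xi_\gamma$. We claim that
\begin{equation}\label{eq:boundary}
\omega_S(u,v)=\sum_\gamma\langle\xi_\gamma,v(\gamma)\rangle .
\end{equation}
Represent $u$ and $v$ by closed $\fn_\lambda$-valued forms with boundary periods $u(\gamma)$ and $v(\gamma)$. There is a section $\varphi$ of $\fg_\sigma$ with $d\varphi=-u$ along $\partial S$ and with initial value $\xi_\gamma$ on each $\gamma$. Since $\langle\fn_\lambda,\fn_\lambda\rangle=0$, we get
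\[
\omega_S(u,v)=\int_S\langle(u+d\varphi)\wedge v\rangle=\int_{\partial S}\langle\varphi,v\rangle .
\]
In a flat trivialization along $\gamma$ we have $\varphi\equiv\xi_\gamma$ modulo $\fn_\lambda$. This proves \eqref{eq:boundary}.

\emph{Step 3: each boundary term vanishes.} Fix a boundary loop $\gamma$ and put $a=\sigma(\gamma)$. Choose a Borel subgroup $\sB\subset P_\lambda$ containing $\sigma_0(\gamma)$. Then $a$ takes values in $\sB$, and $\fn_\lambda\subset\fb^\perp$. After another base change, $a=ha_0h^{-1}$ for a fixed $a_0\in\sB$ and a morphism $h:F\to G$. Shrinking $F$, we may assume that $h$ takes values in a single Bruhat cell $\sB w\sB$.

Let $\xi$ and $\zeta$ be the values of $dh\,h^{-1}$ on the two tangent vectors. Put $\fb'=\Ad_h\fb$ and $D=1-\Ad_a$. Then $u(\gamma)=D\xi$ and $v(\gamma)=D\zeta$. Since $h$ stays in one cell, we can write
\[
\xi=\xi_1+\xi_2,\qquad\zeta=\zeta_1+\zeta_2,\qquad \xi_1,\zeta_1\in\fb,\quad\xi_2,\zeta_2\in\fb'.
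\]
The element $a$ lies in both Borel subgroups, so $D\fb\subset\fb^\perp$ and $D\fb'\subset\fb'^\perp$. Also $D\xi$ and $D\zeta$ lie in $\fb^\perp$, and hence so does $D\xi_2$. The adjoint of $D$ is $-\Ad_a^{-1}D$. Therefore
\[
\langle\xi,D\zeta\rangle=\langle\xi_1,D\zeta\rangle-\langle\Ad_a^{-1}D\xi_2,\zeta_1\rangle+\langle\xi_2,D\zeta_2\rangle,
\]
and all three terms vanish. Taking $\xi_\gamma=\xi$ in \eqref{eq:boundary} finishes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{th:A}(a)}
We check the hypotheses of Lemma \ref{le:criterion}. The variety $\Spec J_X$ is the closure of the image of $X$ in $\cM_S$. It is an irreducible Poisson subvariety, and its algebra of boundary functions is $B_X$. So (i) is Proposition \ref{pr:corank}, applied to $\Sigma$ and to $S$.

For (ii), take a lift $U$ which maps into $X^\circ$ and is smooth over $\Spec J_X$. Let $F$ be a connected component of a fiber of $U\to\Spec J_X$. By $(*)$, the restriction map $F\to R_S$ satisfies the hypotheses of Proposition \ref{pr:isotropy}. Let $\rho\in F$ be a point given by that proposition.

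Any $u,v\in T_\rho F$ restrict to zero on $C\sqcup\partial\Sigma$, so they are represented by forms vanishing near these curves. Hence
\[
\omega_\Sigma(u,v)=\omega_S(u|_S,v|_S)=0.
\]
Under \eqref{eq:tangent} we have $T_\rho F=\ker dp_1$, and so (ii) follows from \eqref{eq:bracket}.\qed

\begin{remark}
The result passes to real forms of $G$, in particular to the compact one. Let $L$ be a symplectic leaf of the real locus of $\cM_\Sigma$. Its Zariski closure $X$ is irreducible and Poisson, with $Z_X=\CC$. The set $L\cap X^\circ$ is open and dense in $L$. At its points $T_xL\otimes\CC=T_xX$, because both spaces are spanned by Hamiltonian vectors. So the real Hamiltonians and first integrals form a superintegrable system on $L\cap X^\circ$.
\end{remark}

\section{Hamilton Flows and Invariant Tori}

\subsection{Regluing}
Let $a_i$ be the holonomy of $\rho$ along $C_i$. For $g\in\prod_iG_{a_i}$, let $\rho^g$ be the connection obtained by cutting along $C$ and regluing by $g$. The differential of $g\mapsto\rho^g$ at the identity is the Mayer--Vietoris map $\delta:H^0(C)\to\Hp(\Sigma)$. With suitable orientation conventions,
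\begin{equation}\label{eq:delta}
\omega_\Sigma(\delta\tau,v)=\sum_i\langle\tau_i,v(C_i)\rangle .
\end{equation}

For $f\in\cO[G]^G$ define $\nabla f$ by $\langle\nabla f(a),y\rangle=\frac{d}{dt}f(e^{ty}a)|_{t=0}$. The vector $\nabla f(a)$ is fixed by $G_a$. By \eqref{eq:delta}, the flow of $f(a_i)$ is the regluing along $C_i$ by $\exp(t\nabla f(a_i))$, as found in \cite{Gol86} and \cite[\S4]{AR}. These flows are complete. They preserve $X$, the bracket and each element of $J_X$, so they preserve $X^\circ$.

When $a_i$ is not semisimple, $\nabla f(a_i)$ can have a nilpotent part. We show that this part has no effect at a general point of $X$. Let $a_i=s_iu_i$ be the Jordan decomposition. Let $T_\rho$ be the identity component of the center of $\prod_iG_{s_i}$. It is a torus, with Lie algebra $\ft_\rho=\bigoplus_i\ft_i$, where $\ft_i=\fg^{G_{s_i}}$.

\begin{lemma}\label{le:grad}
Each element of $\ft_i$ equals $\nabla f(a_i)$ for some $f\in\cO[G]^G$.
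\end{lemma}

\begin{proof}
Put $L=G_{s_i}$, and let $\mathfrak m\subset\cO[L]^L$ be the ideal of $s_i$. Its elements also vanish at $a_i$. By Luna's slice theorem \cite{Lu}, the map $L\git L\to G\git G$ is \'etale at $s_i$. So for every character $\psi:L\to\CC^\times$ there is $f$ with $f|_L-\psi\in\mathfrak m^2$. Since $\nabla f(a_i)$ lies in the Lie algebra of $L$, it is the vector dual to $\psi(a_i)\,d\psi$. These vectors span $\ft_i$.
\end{proof}

\begin{lemma}\label{le:kernel}
For general $\rho$ in a lift $U$ of $X$,
\[
\ker dp_1=\delta(\ft_\rho)=\delta\big(H^0(C)^H\big).
\]
\end{lemma}

\begin{proof}
Shrink $U$ so that it maps into $X^\circ$, the maps $s_i,u_i:U\to G$ are regular, and each $u_i$ stays in one unipotent class. For $v\in T_\rho U$ we have
\[
v(C_i)=\dot s_is_i^{-1}+\Ad_{s_i}(\dot u_iu_i^{-1}),\qquad \dot u_iu_i^{-1}\in(1-\Ad_{u_i})\fg .
\]
Both $s_i$ and $u_i$ fix $\ft_i$, so
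\begin{equation}\label{eq:ss}
\langle\tau,v(C_i)\rangle=\langle\tau,\dot s_is_i^{-1}\rangle\qquad\text{for }\tau\in\ft_i .
\end{equation}
Now $f(a_i)=f(s_i)$ and $\nabla f(s_i)\in\ft_i$. So the derivative of $f(a_i)$ along $v$ is $\langle\nabla f(s_i),v(C_i)\rangle$. The group $H$ fixes $\ft_\rho$, and $\omega_\Sigma$ is nondegenerate on $\Hp(\Sigma)^H\subset T_\rho U$. By \eqref{eq:delta} we conclude that $\eta_{f(a_i)}=\delta(\nabla f(s_i))$.

Lemma \ref{le:criterion} now gives $\ker dp_1\subset\delta(\ft_\rho)\subset\delta(H^0(C)^H)$. The last space lies in $\Hp(\Sigma)^H\subset T_xX$ and restricts to zero on $S$. Hence it is contained in $\ker dp_1$.
\end{proof}

\subsection{The proof of Theorem \ref{th:A}(b)}
Let $\fa$ be a finite-dimensional space of functions $\sum_if_i(a_i)$ which generates $B_X$ over $Z_X$. The flows define an action of the vector group $\fa$ on $X^\circ$. By Lemma \ref{le:criterion} the level sets of $J_X$ in $X^\circ$ are smooth of dimension $d$, and the orbits are open in them. So the orbits are the connected components of the level sets.

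Shrink $U$ so that Lemma \ref{le:kernel} holds at all its points. Each component $\Lambda$ of a general level set contains a point $x=[\rho]$ with $\rho\in U$. As a quotient of $\fa$, the orbit $\Lambda$ is a connected commutative Lie group with identity $x$.

By Lemma \ref{le:grad}, after enlarging $\fa$ there is a subspace $\fa_0\subset\fa$ which the gradients at $\rho$ identify with $\ft_\rho$. By Lemma \ref{le:kernel} the homomorphism $\fa_0\to\Lambda$ has surjective differential, so it is onto. It is the composition of $\exp:\ft_\rho\to T_\rho$ with the morphism
\[
\beta:T_\rho\to\cM_\Sigma,\qquad\beta(g)=[\rho^g].
\]
Thus $\beta$ induces a bijective homomorphism from the torus $T_\rho/\beta^{-1}(x)$ to $\Lambda$, which is also a morphism of varieties. It is an isomorphism because $\Lambda$ is smooth.\qed

\subsection{The number of Hamiltonians and the action variables}

\begin{proposition}\label{pr:rank}
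\begin{enumerate}[(a)]
\item Let $\rho$ be a representation with closed orbit over a general point of $X$, and let $H$ be its stabilizer. Then
\[
d=\dim H^0(C)^H-\dim H^0(S)^H+\dim H^0(\Sigma)^H .
\]
\item If $Z_X=\CC$, for instance if $X$ is the closure of a leaf, then $\Spec B_X\subset\fc^k$ is the image of a coset of a $d$-dimensional subtorus of $T^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{le:kernel} by taking $H$-invariants in the exact sequence
\[
0\to H^0(\Sigma)\to H^0(S)\to H^0(C)\xrightarrow{\ \delta\ }H^1(\Sigma).
\]

For (b), replace $U$ by an \'etale cover of an open subset and change the frames at the curves $C_i$. We may then assume that $s=(s_1,\dots,s_k)$ is a morphism $U\to T^k$ and that the groups $G_{s_i}$ are constant. Then $ds\,s^{-1}$ takes values in $\ft_\rho$. By Proposition \ref{pr:corank}, $T_\rho U=\Hp(\Sigma)^H$. By \eqref{eq:delta} and \eqref{eq:ss},
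\[
\omega_\Sigma(\delta\tau,v)=\langle\tau,\dot ss^{-1}\rangle\qquad(\tau\in\ft_\rho,\ v\in T_\rho U).
\]
So the image of $ds\,s^{-1}$ is the orthogonal complement in $\ft_\rho$ of the kernel of $\delta$. This kernel is the Lie algebra of $\beta^{-1}(x)$. The trace form is rational and positive definite on cocharacters, so the complement is the Lie algebra of a subtorus of dimension $d$. There are countably many subtori, so this one does not depend on $\rho$. Hence $s(U)$ is dense in one of its cosets, and (b) follows because $T^k\to\fc^k$ is finite.
\end{proof}

The last display shows that the logarithms of the coordinates on this coset generate the torus action. They are the action variables of the system.

\section{Poisson Centralizers}

In this section $G$ is simple and simply connected, with $\nu$ positive roots, so that $\dim G=2\nu+r$. Fibers and representation spaces are taken as schemes. We use the following results of Steinberg, Springer and Spaltenstein; see \cite{St} and \cite[Chapters 2--4, 6]{Hu}.
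\begin{itemize}
\item[(G1)] We have $\fc\simeq\CC^r$. Each fiber of $\kappa$ contains exactly one class of regular elements, and $\kappa$ is smooth on the regular locus $G^{\rm reg}$. Over the complement of a hypersurface in $\fc$, all centralizers are maximal tori.
\item[(G2)] Define $e(a)$ by $\dim G_a=r+2e(a)$. If $t\in T$ and $\kappa(t)=\kappa(a)$, then the Borel subgroups $\sB\ni a$ for which $a$ has image $t$ in $\sB/[\sB,\sB]\simeq T$ form a nonempty variety of dimension $e(a)$. Likewise, the Borel subalgebras containing $y\in\fg$ form a variety of dimension $e(y)=(\dim G_y-r)/2$.
\end{itemize}
It follows from (G1) that the map
\begin{equation}\label{eq:conj}
G\times G^{\rm reg}\to G^{\rm reg}\times_\fc G^{\rm reg},\qquad(E,a)\mapsto(a,EaE^{-1}),
\end{equation}
is smooth and surjective: both sides are smooth over $G^{\rm reg}$, and on each fiber it is an orbit map.

\subsection{The pair of pants}
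For a triple $\Delta$ of Borel subgroups put $j(\Delta)=\dim(\fb_1\cap\fb_2\cap\fb_3)$. The next lemma is a standard count, of the kind used for very good stacks in \cite{BD}.

\begin{lemma}\label{le:flags}
The triples with $j(\Delta)=j$ form a set of dimension at most $3\nu-j$. The inequality is strict if $j>0$ and $r\geq2$.
\end{lemma}

\begin{proof}
It suffices to show that the pairs $(y,\Delta)$ with $0\neq y\in\fb_1\cap\fb_2\cap\fb_3$ form a set of dimension at most $3\nu$, and less than $3\nu$ if $r\geq2$. Fix, up to conjugacy, the centralizer $\mathfrak l$ of the semisimple part of $y$ and the nilpotent part of $y$. There are finitely many choices. Let $\mathfrak l$ have $\nu'$ positive roots and a center of dimension $q$. Such $y$ form a set of dimension at most $2\nu-2e+q$, where $e=e(y)\leq\nu'$. By (G2) the pairs form a set of dimension at most $2\nu+e+q$.

If $\mathfrak l=\fg$, then $q=0$, and $e<\nu$ because $y\neq0$. Otherwise take $\mathfrak l$ standard. It omits $q$ simple roots and the highest root, and the latter is not simple if $r\geq2$. So $\nu'+q\leq\nu$, strictly if $r\geq2$.
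\end{proof}

Let $P=\{(g_1,g_2,g_3)\in G^3:g_1g_2g_3=1\}$, and let $P_z$ be its fiber over $z\in\fc^3$.

\begin{proposition}\label{pr:pants}
\begin{enumerate}[(a)]
\item Every $P_z$ is nonempty of pure dimension $4\nu-r$. The locus in $P_z$ where $e(g_1)+e(g_2)+e(g_3)=e$ has codimension at least $e$.
\item If $r\geq2$, every $P_z$ is integral. For $SL_2$ the same holds if the three traces satisfy $z_1^2+z_2^2+z_3^2-z_1z_2z_3\neq4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $t\in T^3$ over $z$. Let $\widehat P_t$ be the variety of points of $P$ together with Borel subgroups $\sB_i\ni g_i$ in which $g_i$ has image $t_i$. By (G2) it maps onto $P_z$, with fibers of dimension $\sum e(g_i)$. It is locally cut out by $\dim G$ equations in a smooth variety of dimension $6\nu$, so its components have dimension at least $4\nu-r$.

\emph{Step 1: dimension.} Following Fock and Goncharov \cite{FG}, consider the two triples
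\[
\Delta_1=(\sB_1,\sB_2,\sB_3),\qquad\Delta_2=(\sB_1,\sB_2,g_2\cdot\sB_3),
\]
where the dot denotes conjugation. Let $V$ be a component of $\widehat P_t$, and let $j_1,j_2$ be the generic values of $j(\Delta_1),j(\Delta_2)$ on $V$. The isomorphism
\[
(g_1,g_2,g_3;\sB_1,\sB_2,\sB_3)\mapsto(g_2,g_1,g_2g_3g_2^{-1};\sB_2,\sB_1,g_2\cdot\sB_3)
\]
onto $\widehat P_{(t_2,t_1,t_3)}$ exchanges the two triples, up to order. So we may assume $j_2\leq j_1$.

Let $N_i$ be the unipotent radical of $\sB_i$. A fiber of $\Delta_1$ is a fiber of the multiplication map $\prod_ig_iN_i\to G$. The differential of this map has image
\begin{equation}\label{eq:diff}
\Ad_{g_1}(\fn_1+\fn_2+\Ad_{g_2}\fn_3),
\end{equation}
which has codimension $j(\Delta_2)$. By Lemma \ref{le:flags},
\[
\dim V\leq\dim\Delta_1(V)+\nu-r+j_2\leq4\nu-r-j_1+j_2 .
\]
Thus $\dim V=4\nu-r$. If $r\geq2$, we also get $j_1=j_2=0$, and $\Delta_1$ is dominant on $V$. By symmetry, so is $\Delta_2$.

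\emph{Step 2: a chart.} Let $\sB_\pm=TN_\pm$ be opposite Borel subgroups. Take a reduced word $(i_1,\dots,i_\nu)$ for $w_0$. For $c\in(\CC^\times)^\nu$ consider Lusztig's product of elements of the simple root subgroups \cite{Lus},
\[
x(c)=x_{i_1}(c_1)\cdots x_{i_\nu}(c_\nu).
\]
These products form a dense subset of $N_+$, stable under conjugation by $T$. A computation in $SL_2$ gives $x_i(c_l)\in N_-\alpha_i^\vee(c_l)\dot s_iN_-$, where $\dot s_i$ is the standard lift of the simple reflection. Since the word is reduced,
\[
x(c)=y(c)\,\phi(c)\,\dot w_0\,y'(c),\qquad\phi(c)=\prod_l\beta_l^\vee(c_l).
\]
Here $y,y'$ are regular maps to $N_-$, and $\beta_l=s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}$ runs over the positive roots. The coroots generate the cocharacter lattice, because $G$ is simply connected. So $\phi:(\CC^\times)^\nu\to T$ is a surjective homomorphism with connected kernel.

Put $\sB(c)=x(c)\cdot\sB_-=y(c)\cdot\sB_+$. The conjugates of the triples $(\sB_-,\sB_+,\sB(c))$ form a dense constructible set of triples. Let $\Omega\subset\widehat P_t$ be the locus where both $\Delta_1$ and $\Delta_2$ belong to it. Up to conjugation, a point of $\Omega$ has
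\[
\sB_1=\sB_-,\quad\sB_2=\sB_+,\quad\sB_3=\sB(c),\quad g_2\cdot\sB_3=g_1^{-1}\cdot\sB_3=\sB(c').
\]
This forces $g_1=y(c)h_1y(c')^{-1}$ and $g_2=x(c')h_2x(c)^{-1}$, where $h_1,h_2\in T$ are determined by $t_1,t_2$. Conversely, for any $c,c'$ these formulas give
\[
x(c)^{-1}g_1g_2\,x(c)=y'(c)^{-1}\dot w_0^{-1}\phi(c)^{-1}h_1\phi(c')\dot w_0\,y'(c')h_2\in\sB_- .
\]
So $g_3=(g_1g_2)^{-1}$ lies in $\sB(c)$, and it has image $t_3$ exactly when $\phi(c')\phi(c)^{-1}$ equals a certain constant. This condition defines a coset of a subtorus of $(\CC^\times)^{2\nu}$. Hence $\Omega$ is nonempty and irreducible.

\emph{Step 3: conclusion.} The scheme $P_z$ is nonempty and is cut out by $3r$ equations in $P\simeq G^2$. So its components have dimension at least $4\nu-r$, and (a) follows from Step 1. In particular $P_z$ is a complete intersection.

If $r\geq2$, then by Step 1 the set $\Omega$ is dense in $\widehat P_t$, so $P_z$ is irreducible. At a general point of $\widehat P_t$ all $g_i$ are regular and the space \eqref{eq:diff} is $\fg$. Since $g_iN_i\subset\kappa^{-1}(z_i)$, the multiplication map $\prod_i\kappa^{-1}(z_i)\to G$ is smooth there. So the complete intersection $P_z$ is generically reduced, and hence reduced. For $SL_2$ it is classical that $P\to\CC^3$ is a principal $PGL_2$-bundle off the given cubic.
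\end{proof}

\subsection{Gluing}
Suppose that cutting $\Sigma$ along $k$ curves gives a surface $S$ with $l$ components. For $\sigma\in R_S$ let $a_i,a_i'$ be the holonomies along the two copies of the $i$-th curve, oriented alike. Representations of the fundamental groupoid with one base point in each component give an isomorphism
\begin{equation}\label{eq:glue}
R_\Sigma\times G^{l-1}\simeq\{(\sigma,E)\in R_S\times G^k:\ E_ia_iE_i^{-1}=a_i'\}.
\end{equation}
The $G^l$-invariant functions on this scheme form $\cO[R_\Sigma]^G$, and regluing by $g$ is the map $E_i\mapsto E_ig_i$.

Let $m=-\chi(\Sigma)>0$. Fix a decomposition of $\Sigma$ into $m$ pairs of pants by $n$ curves, so that $3m=2n+b$. It defines a map $\Phi:R_\Sigma\to\fc^n\times\fc^b$. Let $W$ be either $\fc^b$ or a point of it, and put $R_W=\Phi^{-1}(\fc^n\times W)$. We call two cases \emph{exceptional}. In both, $G=SL_2$ and $W$ is a point. The surface is either a pair of pants, or a one-holed torus with boundary trace $2$.

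\begin{proposition}\label{pr:flat}
\begin{enumerate}[(a)]
\item $\Phi$ is faithfully flat. In each of its fibers, the representations with a nonregular boundary holonomy have positive codimension.
\item Outside the exceptional cases, $R_W$ and the general fibers of $R_W\to\fc^n\times W$ are integral.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:glue}, the product of a fiber of $\Phi$ with $G^{m-1}$ maps to a product of $m$ schemes $P_z$. Stratify the latter by the values of $e$ on the $3m$ boundary circles of the pants. Where $E_i$ exists, it varies in a coset of dimension $r+e(a_i)+e(a_i')$. By Proposition \ref{pr:pants}(a), the preimage of a stratum has dimension at most
\[
m(4\nu-r)+nr-e_\partial=2m\dim G-(n+b)r-e_\partial,
\]
where $e_\partial$ is the sum of the values of $e$ on $\partial\Sigma$. So the fibers of $\Phi$ have dimension at most $(m+1)\dim G-(n+b)r$, and their parts with $e_\partial>0$ have dimension below this bound.

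If $b>0$, then $R_\Sigma\simeq G^{m+1}$. If $b=0$, then $R_\Sigma$ is a fiber of a map $G^{m+2}\to G$, and the bound shows that it is a local complete intersection. In both cases $R_\Sigma$ is Cohen--Macaulay of pure dimension $(m+1)\dim G$. The fibers of $\Phi$ thus have the expected dimension and the target is smooth, so $\Phi$ is flat. It is onto because each $P_z$ contains regular triples, and these can be glued by (G1). This proves (a).

Over a general point of $\fc^n\times W$ each of the $m$ schemes $P_z$ is integral, by Proposition \ref{pr:pants}(b). For $SL_2$ we must check that the cubic does not vanish identically. It is monic in each variable, and for $z_1=z_2$ it equals $(z_3-2)(z_3+2-z_1^2)$. So it can vanish identically only in the exceptional cases.

Over a general point the groups $G_{a_i}$ are also tori. By \eqref{eq:conj}, the map to the product of the $P_z$ is then smooth and surjective with connected fibers. So the general fiber of $R_W\to\fc^n\times W$ is integral. By flatness, so is $R_W$.
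\end{proof}

\subsection{The proof of Theorem \ref{th:B}}
Complete $C$ to a pants decomposition. Put $X=p^{-1}(W)$. By reductivity, $\cO[X]=\cO[R_W]^G$, and this ring is a direct summand of $\cO[R_W]$ as a module over $\widehat B=\cO[\fc^n\times W]$. So it is faithfully flat over $\widehat B$. The algebra $B_X$ is generated by some of the variables of the polynomial ring $\widehat B$. Outside the exceptional cases, part (a) now follows from Proposition \ref{pr:flat}.

In the first exceptional case $X$ is a reduced point. In the second, $X$ is the Cayley cubic. Its ring consists of the elements of $\CC[x^{\pm1},y^{\pm1}]$ invariant under $(x,y)\mapsto(x^{-1},y^{-1})$, and $\{x,y\}$ is a nonzero multiple of $xy$. The center is $\CC$. If $C$ is nonempty, we may take $B_X=\CC[y+y^{-1}]$, which is its own centralizer and hence equals $J_X$. So the theorem holds in both cases, and we now exclude them.

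\emph{The centralizer of $J_X$.} Suppose that $f\in\cO[X]$ commutes with $J_X$. By Section 3 and Lemma \ref{le:criterion}, $df\in dB_X$ on $X^\circ$. So $f$ is algebraic over $B_X$. The general fibers of $R_W\to\Spec\widehat B$ are integral, so the fraction field of $\widehat B$ is algebraically closed in $\CC(R_W)$, and it contains $f$. Faithful flatness gives $f\in\widehat B$. Finally, $\widehat B$ is a polynomial ring over $B_X$, so $f\in B_X$.

\emph{The centralizer of $B_X$.} We may assume $k>0$. Let $S$ be $\Sigma$ cut along $C$. Its $l$ components have boundary and negative Euler characteristic. By Proposition \ref{pr:flat}(a), the boundary map $R_S\to\fc^{2k+b}$ is flat. Let $Y\subset R_S$ be the subscheme on which $\kappa(a_i)=\kappa(a_i')$ for all $i$ and the values of $\kappa$ on $\partial\Sigma$ lie in $W$. It is a complete intersection in a smooth variety, and it is flat over $\fc^k\times W$.

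Let $Y'\subset Y$ be the open set where all $a_i,a_i'$ are regular. By (G1), its complement lies over a hypersurface of $\fc^k\times W$. By Proposition \ref{pr:flat}(a), the complement has positive codimension in each fiber. So it has codimension at least two in $Y$. Since $Y$ is Cohen--Macaulay,
\begin{equation}\label{eq:hartogs}
\cO[Y']=\cO[Y].
\end{equation}

By \eqref{eq:glue}, the integral scheme $Q=R_W\times G^{l-1}$ maps to $Y$. Let $Q'$ be the preimage of $Y'$. By \eqref{eq:conj}, the map $Q'\to Y'$ is smooth and surjective. In particular $Y'$ is integral.

Now let $f\in\cO[X]$ commute with $B_X$, and view $f$ as a function on $Q$. Over a dense open subset of $Y'$ each $G_{a_i}$ is a maximal torus. There, by Lemma \ref{le:grad}, the flows of $B_X$ produce all regluings, so $f$ is constant on the fibers of $Q'\to Y'$. The scheme $Q'\times_{Y'}Q'$ is smooth over $Y'$. So it is reduced, and its part over this open subset is dense. Hence the two pullbacks of $f$ to it agree.

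By faithfully flat descent, $f$ comes from a function on $Y'$, and by \eqref{eq:hartogs} from a function on $Y$. This function is $G^l$-invariant. By reductivity it extends to an element of $\cO[R_S]^{G^l}=\cO[\cM_S]$. Thus $f\in J_X$.

The statement about the center is the case $k=0$.\qed

\section{Particular Cases}

\subsection{Groups which are not simply connected}
Let $G=\widetilde G/\Gamma$, where $\widetilde G$ is simple and simply connected and $\Gamma$ is central. Let $\Sigma$ and $C$ be as in Theorem \ref{th:B}, with $b>0$. We mark the objects attached to $\widetilde G$ by a tilde. The finite group $K=\Hom(\pi_1\Sigma,\Gamma)$ acts on $\widetilde\cM_\Sigma$ with quotient $\cM_\Sigma$.

\begin{corollary}\label{co:isog}
The centralizers of $B_C$ and $J_{\Sigma\backslash C}$ in $\cO[\cM_\Sigma]$ are $(\widetilde J_{\Sigma\backslash C})^K$ and $(\widetilde B_C)^K$ respectively. The Poisson center is $(\widetilde Z_{\partial\Sigma})^K$. It equals $Z_{\partial\Sigma}$ if and only if $\Gamma=1$.
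\end{corollary}

\begin{proof}
Each algebra with a tilde is integral over the corresponding algebra without one. So the two have the same centralizer in the domain $\cO[\widetilde\cM_\Sigma]$, and the three descriptions follow from Theorem \ref{th:B}.

If $\Gamma\neq1$, take an irreducible $\widetilde G$-module $V$ on which $\Gamma$ acts nontrivially. The product of the traces in $V$ of the $b$ boundary holonomies is $K$-invariant, because $\partial\Sigma$ is null-homologous. By Theorem \ref{th:B}(a), $\widetilde Z_{\partial\Sigma}=\cO[\tilde\fc^{\,b}]$, and its subalgebra $Z_{\partial\Sigma}$ is fixed by $\Gamma^b$. The product of traces is not fixed by $\Gamma^b$.
\end{proof}

\subsection{Leaves of abelian connections, $G=SL_2$}
Let $\Sigma$ be a torus with two holes. Fix $c\in\CC^\times$ with $c^2\neq1$. The diagonal connections with first boundary holonomy $\mathrm{diag}(c,c^{-1})$ form a closed leaf $X\simeq(\CC^\times)^2$. Let $C$ be a nonseparating curve, with eigenvalue $y$. Then $B_X=\CC[y+y^{-1}]$, while $J_X$ also contains the trace $cy+c^{-1}y^{-1}$ for a suitable orientation of $C$. So $y$ belongs to $J_X$. It is algebraic over $B_X$, so it commutes with $J_X$, but it does not lie in $B_X$.

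Next let $\Sigma$ be closed of genus two, with $C$ separating. Let $X$ consist of all diagonal connections. It is the quotient of $(\CC^\times)^4$ by inversion. Here $B_X=\CC$, and $p_1$ has degree two, since $J_X$ is unchanged by inversion on a single handle. So the centralizer $\cO[X]$ of $B_X$ is larger than $J_X$, and the general level set is disconnected.

Thus neither equality of Theorem \ref{th:B}(b) extends to all the varieties of Theorem \ref{th:A}.

\subsection{Three transvections, $G=Sp_{2n}$}\label{ss:sp}
Let $n\geq2$, and let $\Sigma$ have genus two and three holes. Let $C$ cut off a planar piece $S_1$ containing the holes. Take as boundary holonomies the transvections along three general vectors, with span $V$. Extend them to a representation which is Zariski dense on the first handle. This is possible because every element of $G$ is a commutator. Let $X$ be the closure of the leaf through this point. The boundary classes are constant along the leaf, and the stabilizers below keep their dimensions nearby.

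Let $a$ be the holonomy along $C$. The operator $a-1$ has image $V$ and kernel $V^\perp$, and $V\cap V^\perp$ is a line. So at the general point of $X$ the element $a$ is not semisimple, and the restriction to $S_1$ is not completely reducible.

The element $a$ is the direct sum of a regular semisimple element of $SL_2$ and a transvection in $Sp_{2n-2}$. The stabilizer of the three vectors is isomorphic to the stabilizer of a nonzero vector in $Sp_{2n-2}$. Proposition \ref{pr:rank} gives $d=1$, whereas $d=n$ on the fiber of $p$ containing $X$. By Theorem \ref{th:A}, the system on $X$ is maximally superintegrable, and its general trajectories are copies of $\CC^\times$.

\section{Conclusion}

Theorem \ref{th:B} has a direct consequence for the quantization discussed at the end of \cite{AR}.

\begin{corollary}
Under the hypotheses of Theorem \ref{th:B}, equip $\cO[\cM_\Sigma][[\hbar]]$ with a star product quantizing the Poisson bracket. Let $B_\hbar$ and $J_\hbar$ be closed $\CC[[\hbar]]$-submodules which commute with each other, and whose images modulo $\hbar$ are $B_C$ and $J_{\Sigma\backslash C}$. Then each is the full centralizer of the other.
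\end{corollary}

\begin{proof}
If $f$ commutes with $B_\hbar$, its constant term Poisson commutes with $B_C$, and so lies in $J_{\Sigma\backslash C}$. Hence $f=f_0+\hbar f'$ with $f_0\in J_\hbar$, and $f'$ again commutes with $B_\hbar$. Iterating gives $f\in J_\hbar$. The same argument applies with the roles exchanged.
\end{proof}

For $b>0$ this applies to the star product given by stacking colored ribbon graphs in the thickened surface \cite{RS}. One takes the closed spans of the graphs lying near $C\sqcup\partial\Sigma$ and of the graphs avoiding $C$.

We do not treat numerical values of the quantum parameter, or the conjecture of \cite{AR} on chord diagrams. It would also be useful to express the number $d$ of Proposition \ref{pr:rank} directly through the boundary conjugacy classes. In genus zero this is related to the Deligne--Simpson problem.

\end{document}
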